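\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mm}{\mathfrak m}
\newcommand{\mf}{\mathfrak f}
\newcommand{\mr}{\mathfrak r}
\newcommand{\ms}{\mathfrak s}
\newcommand{\mX}{\mathfrak X}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\vf}{\varphi}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}

\begin{document}

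\title[Canonical frames via weighted jets]{Canonical frames for
quasi-principal bundles via normalization of weighted jets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58A30, 58A20, 53C10}

\begin{abstract}
The geometry of flag structures leads to frame bundles which are not
principal, but whose vertical tangent spaces all have the same associated
graded space. Doubrov and Zelenko extended the Tanaka prolongation theorem to
these quasi-principal bundles. We give a short self-contained proof of their
theorem. The prolongations are cut out in the spaces of weighted jets of
sections of the original bundle by linear conditions on one curvature function,
and the canonical coframe is made of contact forms. A single variation formula
serves all orders. We also show that a compatibility property used in the
original proof is not automatic and must be read as a part of the definition.
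\end{abstract}

\maketitle

\section{Introduction}

\subsection{Flag structures and quasi-principal bundles}
Consider a distribution $\Delta$ of constant Tanaka symbol $\mm$ on a manifold
$\cS$, together with a bundle $P^0$ of frames of $\Delta$. Suppose that $P^0$ is
principal, with structure algebra $\mg^0$, and that the universal prolongation
$\mathfrak u(\mm,\mg^0)$ is finite dimensional. Then Tanaka's theorem \cite{tan}
gives a canonical frame on a bundle of dimension $\dim\mathfrak u(\mm,\mg^0)$.

Doubrov and Zelenko \cite{dz} studied flag structures, that is, distributions
with a submanifold of flags in each fiber. These come from differential equations
of mixed order, from abnormal extremals and from sub-Riemannian geometry. The
resulting bundles $P^0$ are usually not principal: the tangent space to a fiber,
viewed as a space of matrices, changes from point to point, and only its
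associated graded space $\mg^0$ is constant. The main theorem of \cite{dz} says
that Tanaka's conclusion survives for such \emph{quasi-principal} bundles. The
goal of this note is a simpler proof of that theorem.

\subsection{Normalization of jets versus step-by-step prolongation}
The proof in \cite{dz} adapts Zelenko's exposition \cite{zel} of Tanaka's
procedure. Later treatments of this procedure are due to Alekseevsky and David
\cite{ad} and to Hong and Morimoto \cite{hm}. Hong and Hwang \cite{hh} streamlined
\cite{ad} and allowed nonconstant symbols, and their version is the one followed
in the recent paper \cite{dz26}. In all these works $P^{k+1}$ consists of partial
frames on $P^k$. So each step needs a soldering form and a structure function on
the new manifold, including components along the fibers already constructed,
and a list of properties must be carried through the induction. In \cite{dz} the
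Spencer operator, moreover, depends on the point of $P^k$ through the
identifications made at the earlier steps.

Here all Lie brackets are computed on $\cS$ or on the flat model. A section of
$P^0$ is a frame of $\Delta$. Its iterated brackets satisfy the relations of $\mm$
up to an error $\kappa=\kappa_1+\kappa_2+\cdots$. A change of the section which
vanishes to weighted order $k$ changes $\kappa_k$ by a fixed linear operator
$\partial$ (Proposition \ref{variation}). We let $P^k$ be the set of weighted
$k$-jets of sections for which $\kappa_1,\dots,\kappa_k$ lie in fixed complements
to the image of $\partial$, and we restrict contact forms to it. No group acts in
this argument, and the quasi-principal case costs only the four-line Lemma
\ref{linear}.

Several ingredients are borrowed. Weighted jets and Lemma \ref{jets} are due to
Morimoto \cite{mor}, see also \cite[\S2]{neu}; Kruglikov \cite{kru} used weighted
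jets to bound symmetry algebras. Lemma \ref{kernel} is essentially Tanaka's
description of the symmetries of the flat model \cite[\S6]{tan}. Graded
normalization conditions come from \cite{dz}. Normalizing a Taylor series weight
by weight is the method of Chern and Moser \cite{cm}. Linear relations among
brackets at a point are classical invariants in control theory \cite{kre}, and the
weighted order of a vector field comes from nilpotent approximation \cite{bel}.
Our contribution is to combine these into a construction of the bundles and of the
frame. The proof assumes nothing beyond calculus and the
Poincar\'e--Birkhoff--Witt (PBW) theorem.

One point in the statement needs care. The proof in \cite{dz} uses a property,
called (C) below, which is asserted there to hold automatically. It does so in
all applications given there, but not in general, and without it the theorem is
false (Example \ref{counter}). We therefore include it in the definition. Remark
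\ref{general} gives the correct statement when it fails.

\section{Quasi-principal frame bundles and the main result}

\subsection{Quasi-principal subbundles of $P^0(\mm)$}
All objects are smooth. Let $\mm=\bigoplus_{i=-\mu}^{-1}\mg^i$ be a graded Lie
algebra generated by $V=\mg^{-1}$, and let $\mg^0(\mm)\subset\gl(V)$ be the algebra
of its derivations of degree $0$. Let
$\Delta=\Delta^{-1}\subset\dots\subset\Delta^{-\mu}=T\cS$ be the weak derived flag
of a distribution with constant symbol $\mm$. We put $\Delta^i=0$ for $i\ge0$ and
$\Delta^i=T\cS$ for $i<-\mu$. The bundle $P^0(\mm)$ consists of the linear maps
$\vf\colon V\to\Delta(\gamma)$, $\gamma\in\cS$, which extend to isomorphisms of
graded Lie algebras $\mm\to\bigoplus_i\Delta^i(\gamma)/\Delta^{i+1}(\gamma)$. For a
fiber subbundle $P^0\subset P^0(\mm)$ and $\vf\in P^0$ set
\[
L_\vf=\{\vf^{-1}\circ\dot\vf:\ \dot\vf\text{ is tangent at $\vf$ to the fiber of }
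P^0\}\subset\mg^0(\mm).
\]

Let $V=\bigoplus_jV_j$ be a second grading. We call $j$ the \emph{level} and assume
that
\begin{itemize}
\item[(C)] the grading by level extends to a grading of the Lie algebra $\mm$.
\end{itemize}
For a subspace $L$ of a space graded by level, let $\gr L$ be the span of the lowest
nonzero components of the elements of $L$. This is the graded space of the
decreasing filtration by level, so $\dim\gr L=\dim L$.

\begin{definition}\label{quasi}
Let $\mg^0$ be a subalgebra of $\mg^0(\mm)$. The bundle $P^0$ is
\emph{quasi-principal of type $(\mm,\mg^0)$} if $\gr L_\vf=\mg^0$ for all
$\vf\in P^0$.
\end{definition}

Principal bundles correspond to the trivial grading. The comparison with the
wording of \cite{dz} is made in subsection \ref{compare}.

\subsection{The prolongation theorem}
The universal prolongation $\mathfrak u(\mm,\mg^0)=\bigoplus_k\mg^k$ is defined for
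$k\ge1$ by the recursion
\begin{equation}\label{recursion}
\mg^k=\Bigl\{c\in\bigoplus_{i<0}\Hom(\mg^i,\mg^{i+k}):\
c[a,b]=[ca,b]+[a,cb]\ \text{ for }a,b\in\mm\Bigr\},
\end{equation}
where $[c,a]=-[a,c]=ca$ for $c$ of nonnegative degree. An \emph{equivalence} of two
bundles $P^0$, $\widetilde P^0$ is a diffeomorphism $f$ of their bases such that
$\vf\mapsto f_*\circ\vf$ maps $P^0$ onto $\widetilde P^0$.

\begin{theorem}[{\cite[\S2.4]{dz}}]\label{main}
Suppose that $l\ge0$ and $\mg^k=0$ for all $k>l$. Every quasi-principal bundle
$P^0$ of type $(\mm,\mg^0)$ canonically determines a tower
$P^l\to\dots\to P^1\to P^0$, in which $P^k\to P^{k-1}$ is an affine bundle with
fibers modeled on $\mg^k$, and a frame on $P^l$.
\end{theorem}

As in \cite{dz}, the construction depends on some linear complements, chosen once
for the given type. ``Canonically'' means that every local equivalence lifts to the
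towers and preserves the frames. We shall also see that, conversely, a local
diffeomorphism preserving the frames locally covers an equivalence.

\subsection{Compatibility with the grading}\label{compare}
This subsection is not used in the proof. In \cite[\S\S2.1--2.2]{dz} one starts
with a filtration $\{\Lambda_j\}$ of $V$ and an isomorphism $J\colon\gr V\to V$ with
$J(\Lambda_j/\Lambda_{j+1})\subset\Lambda_j$, which conjugates $\gr\mg^0(\mm)$ to
$\mg^0(\mm)$ and every $\gr L_\vf$ to $\mg^0$. In \cite[\S4]{dz} the map $J$ is
extended to an isomorphism of Lie algebras $\gr\mm\to\mm$, and this is how the
spaces $\mg^k$ enter the proof there. Given this extension, the grading
$V_j=J(\Lambda_j/\Lambda_{j+1})$ satisfies (C). Definition \ref{quasi} then holds
after conjugating $\mg^0$ by a fixed automorphism of $\mm$, which does not affect the
prolongation.

The extension exists when $\mm$ is commutative or Heisenberg, as in all applications
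in \cite{dz}, because then every element of $GL(V)$ normalizing $\mg^0(\mm)$ is an
automorphism of $\mm$. In general it has to be assumed.

\begin{example}\label{counter}
Let $\dim V=8$. Take a basis of $V^*$ containing $\alpha_i,\beta_i$, $i=1,2,3$, and
let $C\cong\R^2$ be the common kernel of these six forms. Put
\[
\alpha_4=\alpha_1+\alpha_2+\alpha_3,\quad\beta_4=\beta_1+\beta_2+\beta_3,\quad
\sigma_i=\alpha_i\wedge\beta_i,\quad\Sigma=\langle\sigma_1,\dots,\sigma_4\rangle.
\]
Let $\mm=V\oplus\R^4$ be the two-step algebra with bracket
$(\sigma_1,\dots,\sigma_4)$. The elements of $\Sigma$ are the forms
$\sum_{j,k\le3}q_{jk}\alpha_j\wedge\beta_k$ in which all off-diagonal $q_{jk}$ are
equal. Such a form is decomposable only if $\operatorname{rank}q\le1$, that is, only
if it is a multiple of some $\sigma_i$. Hence $\mg^0(\mm)$ preserves the four planes
$\langle\alpha_i,\beta_i\rangle$. It consists of all endomorphisms that act on these
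planes by one and the same $2\times2$ matrix.

Give level $-1$ to the basis vectors dual to $\alpha_3,\beta_3$ and level $0$ to the
other six. Then $\mg^0(\mm)$ is a graded subalgebra of $\gl(V)$, so the compatibility
condition of \cite{dz} holds with the obvious $J$. The derivation
$A=(\alpha_4,\beta_4)\colon V\to C$ has the lowest component
$A_0=(\alpha_1+\alpha_2,\beta_1+\beta_2)$. Thus the flat principal bundle $P^0$ of
type $(\mm,\R A)$ is quasi-principal of type $(\mm,\R A_0)$ in the literal sense of
\cite{dz}.

For either of these derivations $(\alpha,\beta)$, formula \eqref{recursion} shows
that the first prolongation consists of the maps $v\mapsto\lambda(v)(\alpha,\beta)$,
where $\lambda\in V^*$ satisfies $\lambda\wedge\alpha,\lambda\wedge\beta\in\Sigma$.
For $A_0$ it is zero, since neither $\alpha_1+\alpha_2$ nor $\beta_1+\beta_2$ lies in
one of the four planes. So the theorem would give a canonical frame on the
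$13$-dimensional manifold $P^0$. But for $A$ we can take $\lambda=\alpha_4$ or
$\beta_4$. Therefore $P^0$ has at least $15$ independent infinitesimal symmetries (see
\cite[\S6]{tan} or the proof of Lemma \ref{kernel}), and they cannot all preserve a
frame. \hfill$\Box$
\end{example}

\section{Proof of Theorem \ref{main}: weighted jets and the flat model}

\subsection{Brackets of a section}
Let $\mf=\bigoplus_{i<0}\mf^i$ be the free Lie algebra on $V=\mf^{-1}$. Let
$w\mapsto\bar w$ be its projection onto $\mm$, and let $\mr$ be the kernel. Choose a
linear section of this projection that preserves degrees, and use it to write
$\mf=\mm\oplus\mr$ as vector spaces.

A local section $s$ of $P^0$ gives vector fields $X_v=s(v)$, $v\in V$. Extend
$v\mapsto X_v$ to a homomorphism $w\mapsto X_w$ from $\mf$ to vector fields. By the
definition of $P^0(\mm)$,
\begin{equation}\label{symbol}
X_w\in\Gamma(\Delta^i),\qquad X_w\equiv s(\bar w)\mod\Delta^{i+1}
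\qquad\text{for }w\in\mf^i.
\end{equation}
In particular, if $a_1,\dots,a_n$ is a homogeneous basis of $\mm$, then the
$X_{a_j}$ form a frame on $\cS$. For a multi-index $I$ put
$X^I=X_{a_1}^{I_1}\cdots X_{a_n}^{I_n}$ and $|I|=-\sum I_j\deg a_j$.

\subsection{Weighted jets}
Fix $\gamma\in\cS$ and put $\vf=s(\gamma)$. Let $\cO$ be the algebra of germs of
functions at $\gamma$. Let $\cO^k$ consist of the germs all of whose derivatives of
order $<k$ along sections of $\Delta$ vanish at $\gamma$; so $\cO^k=\cO$ for $k\le0$.
By the Leibniz rule, and because $\Delta^i$ is spanned by brackets of length
$\le-i$,
\begin{equation}\label{order}
\cO^j\cO^k\subset\cO^{j+k},\qquad\Gamma(\Delta^i)\,\cO^k\subset\cO^{k+i}.
\end{equation}
For $f\in\cO$ define a $k$-linear form on $V$ by
\[
[f]_k(v_1,\dots,v_k)=X_{v_1}\cdots X_{v_k}f(\gamma).
\]
If $f\in\cO^k$, it depends on $s$ only through $\vf$. The enveloping algebra of $\mm$
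is the quotient of the tensor algebra of $V$ by the ideal generated by $\mr$. Let
$\cP_k\subset(V^{\otimes k})^*$ be the dual of its component of degree $-k$, and let
$\cP_k=0$ for $k<0$.

\begin{lemma}\label{jets}
The map $f\mapsto[f]_k$ induces an isomorphism $\cO^k/\cO^{k+1}\to\cP_k$. The numbers
$X^If(\gamma)$, $|I|\le k$, are linear coordinates on $\cO/\cO^{k+1}$.
\end{lemma}

\begin{proof}
For $r\in\mr^i$ we have $X_r\in\Gamma(\Delta^{i+1})$. So \eqref{order} gives
$[f]_k\in\cP_k$ for $f\in\cO^k$, and $[f]_k=0$ means that $f\in\cO^{k+1}$. By PBW, the
numbers $X^If(\gamma)$ with $|I|=k$ are the coordinates of $[f]_k$. Hence, by
induction, $f\in\cO^{k+1}$ if and only if $X^If(\gamma)=0$ for all $|I|\le k$.
Finally, these numbers can be prescribed arbitrarily, because the ordinary principal
symbols of the $X^I$ are distinct monomials in a basis of $T_\gamma\cS$.
\end{proof}

Write a second section as $s'=s\circ(1+A)$, where $A$ is a $\gl(V)$-valued function.
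We say that $s$ and $s'$ have the same \emph{$k$-jet} $j^k_\gamma s$ if
$A\in\cO^{k+1}\otimes\gl(V)$. Let $J^k$ be the set of $k$-jets of sections of $P^0$;
thus $J^0=P^0$. Put $J^{-1}=\cS$. If $s'(\gamma)=\vf$, then in fiber coordinates
$y^\alpha$ on $P^0$ Hadamard's lemma gives
\begin{equation}\label{hadamard}
A=\sum_\alpha(y^\alpha\circ s'-y^\alpha\circ s)\,B_\alpha,\qquad
\text{where the $B_\alpha(\gamma)$ form a basis of }L_\vf.
\end{equation}
So, if $Y^I$ are the operators $X^I$ of a fixed reference section, then $\gamma$ and
the numbers $y^\alpha_I=Y^I(y^\alpha\circ s)(\gamma)$, $|I|\le k$, are coordinates on
$J^k$. We can represent jets by sections which are polynomial in a chart and depend
smoothly on these coordinates. Therefore any differential expression in $s$ whose
value at $\gamma$ depends only on $j^k_\gamma s$ is smooth on $J^k$. This applies in
particular to changes of coordinates.

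By \eqref{hadamard} and Lemma \ref{jets}, $J^k\to J^{k-1}$ is an affine bundle for
$k\ge1$. The fiber containing $j^k_\gamma s$ is modeled on $\cP_k\otimes L_\vf$, and
in this fiber $j^k_\gamma s'-j^k_\gamma s=[A]_k$.

\subsection{The operator $\partial$ and normalization conditions}
Let $M$ be the simply connected group with Lie algebra $\mm$, with its dilations and
its identity $e$. We view $a\in\mm$ as a left-invariant field and denote by $\hat a$
its image under the inversion of $M$. Then $\hat a$ is right-invariant,
$\hat a(e)=-a$, and $[\hat a,b]=0$ for $b\in\mm$.

The map $f\mapsto(v_1\cdots v_kf)(e)$ identifies the homogeneous polynomials of
degree $k$ on $M$ with $\cP_k$. Indeed, it is injective because a function killed by
$V$ is constant, and the dimensions agree by PBW. The vector fields homogeneous of
degree $k$ then form the space
\[
W_k=\bigoplus_{i<0}\cP_{k-i}\otimes\mg^i .
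\]
Put $W=\bigoplus_kW_k$. Fields of degree $k\ge0$ vanish at $e$, and a field commuting
with $V$ is right-invariant.

Let $A\in\cP_k\otimes\gl(V)$, $k\ge0$, so that $Av\in W_{k-1}$ for $v\in V$. Since
$\mf$ is free, there is a unique linear map $\delta_A\colon\mf\to W$ such that
\begin{equation}\label{delta}
\delta_Av=Av,\qquad\delta_A[w,w']=[\delta_Aw,\bar w']+[\bar w,\delta_Aw'].
\end{equation}
It has degree $k$. Define
\[
\partial A\in\cA_k:=\bigoplus_{i<-k}\Hom(\mr^i,\mg^{i+k}),\qquad
\partial A(r)=(\delta_Ar)(e).
\]

\begin{lemma}\label{kernel}
For $k\ge0$ the kernel of $\partial$ on $\cP_k\otimes\mg^0$ is isomorphic to $\mg^k$.
\end{lemma}

\begin{proof}
We use the following form of the Poincar\'e lemma.
\begin{itemize}
\item[(P)] If $c\colon\mm\to W$ has degree $k\ge0$ and $c[a,b]=[ca,b]+[a,cb]$, then
$ca=[\xi,a]$ for a unique $\xi\in W_k$.
\end{itemize}
Indeed, write $ca=\sum_j\eta_j(a)\hat a_j$ with $1$-forms $\eta_j$ on $M$. The
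hypothesis says that $d\eta_j=0$. If $\eta_j=-df_j$ and $f_j(e)=0$, then
$\xi=\sum f_j\hat a_j$ is the only solution vanishing at $e$, and by uniqueness it is
homogeneous. By inversion, (P) also holds for the fields $\hat a$.

For $\xi\in W$ let $A_\xi\colon M\to\Hom(V,\mm)$ be given by $A_\xi v=[\xi,v]$ in the
left-invariant frame. Let $\ms=\bigoplus\ms^k$ be the space of those $\xi$ for which
$A_\xi$ takes values in $\mg^0$. These are the polynomial symmetries of the flat
model.

Let $A\in\cP_k\otimes\mg^0$ and $\partial A=0$. The fields in $\delta_A\mr$ vanish at
$e$, and this space is stable under brackets with $V$, since
$[v,\delta_Ar]=\delta_A[v,r]$. A nonzero element of lowest degree in it would commute
with $V$. It would then be right-invariant and could not vanish at $e$. So
$\delta_A\mr=0$, and (P) gives $A=A_\xi$ for a unique $\xi\in\ms^k$. Conversely, if
$\xi\in\ms^k$ and $A=A_\xi$, then $\delta_Aw=[\xi,\bar w]$ and $\partial A=0$. Thus the
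kernel is isomorphic to $\ms^k$.

It remains to compare $\ms^k$ with $\mg^k$. The Jacobi identity gives
\begin{equation}\label{translate}
A_{[\hat a,\xi]}=\hat a(A_\xi).
\end{equation}
For $k<0$ the space $\ms^k$ consists of the fields $\hat a$, $a\in\mg^k$. For $k=0$,
every $A\in\mg^0$ satisfies $\delta_Aw=A\bar w$, so $A=A_\xi$ for a unique
$\xi\in\ms^0$. Moreover $[\xi,\hat a]=\widehat{Aa}$, as both sides are right-invariant
by \eqref{translate} and equal $-Aa$ at $e$. For $\xi\in W_k$ with $k\ge1$ we have
$A_\xi(e)=0$. So, by \eqref{translate}, $\xi\in\ms^k$ if and only if
$[\xi,\hat a]\in\ms$ for all $a\in\mm$. By (P), the map $\xi\mapsto[\xi,\hat\cdot\,]$
then identifies $\ms^k$ with the space of maps $c\colon\mm\to\ms$ of degree $k$ such
that $c[a,b]=[ca,\hat b]+[\hat a,cb]$. This is the recursion \eqref{recursion}.
\end{proof}

From now on $\mg^k$ denotes this kernel. By (C), the spaces $\mr$, $\cP_k$, $W$ and
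$\cA_k$ are graded by level, and $\partial$ preserves the level. The space
$\mg^0=\gr L_\vf$ is graded as well. For each $k\ge0$ choose
\begin{itemize}
\item a complement $\cN_k$ to $\partial(\cP_k\otimes\mg^0)$ in $\cA_k$ which is graded
by level (the \emph{normalization condition});
\item a projection $\pi_k$ of $(V^{\otimes k})^*\otimes\gl(V)$ onto $\mg^k$ which
preserves the level.
\end{itemize}
Note that $\cN_0=\cA_0$.

\begin{lemma}\label{linear}
For every $\vf\in P^0$ and $k\ge0$ the following map is bijective:
\begin{equation}\label{Phi}
\cP_k\otimes L_\vf\to\mg^k\oplus\cA_k/\cN_k,\qquad
A\mapsto(\pi_kA,\ \partial A+\cN_k).
\end{equation}
\end{lemma}

\begin{proof}
The same formula defines a map on $\cP_k\otimes\gl(V)$ which preserves the level and
is, by construction, bijective on $\cP_k\otimes\mg^0$. If it kills a nonzero
$A\in\cP_k\otimes L_\vf$, it kills the lowest component of $A$. That is a nonzero
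element of $\cP_k\otimes\gr L_\vf=\cP_k\otimes\mg^0$, a contradiction. So \eqref{Phi}
is injective, and the dimensions agree.
\end{proof}

\section{Proof of Theorem \ref{main}: normal jets and the canonical frame}
\label{normal}

\subsection{The curvature of a section}
Define the \emph{curvature} $\kappa\colon\mr\to\mm$ of a section $s$ at $\gamma$ by
\[
X_r(\gamma)=X_{\kappa r}(\gamma),\qquad r\in\mr.
\]
By \eqref{symbol} it raises degrees, so $\kappa=\sum_{k\ge1}\kappa_k$ with
$\kappa_k\in\cA_k$. For instance, if $\Delta=T\cS$, then $\kappa_1$ is the structure
function of the frame $s$, and $\partial$ on $\cP_1\otimes\gl(V)$ is the Spencer
operator.

\begin{proposition}\label{variation}
Let $s'=s\circ(1+A)$ with $A\in\cO^k\otimes\gl(V)$ and $k\ge1$. Then at $\gamma$
\[
\kappa'_j=\kappa_j\quad\text{for }j<k,\qquad\kappa'_k=\kappa_k+\partial[A]_k.
\]
\end{proposition}

\begin{proof}
Let $\mX^i$ be the space of germs $Z=\sum f_jX_{a_j}$ with $f_j\in\cO^{i-\deg a_j}$.
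Call $\sum[f_j]_{i-\deg a_j}\otimes a_j\in W_i$ the \emph{leading term} of $Z$; it
vanishes exactly on $\mX^{i+1}$. We have $Z(\gamma)\in\Delta^i$. Modulo
$\Delta^{i+1}$, this vector is the image under $\vf$ of the value of the leading term
at $e$. The identity
\[
[fX_w,gX_{w'}]=f(X_wg)X_{w'}-g(X_{w'}f)X_w+fgX_{[w,w']},
\]
together with \eqref{symbol} and \eqref{order}, gives
$[\mX^i,\mX^j]\subset\mX^{i+j}$. Taken with $f=1$, it also shows that the bracket with
$X_w$ acts on leading terms as the bracket with $\bar w$.

Put $Z_w=X'_w-X_w$. For $v\in V$ the field $Z_v=s(Av)$ lies in $\mX^{k-1}$ and has the
leading term $[A]_kv$. Further,
\[
Z_{[w,w']}=[Z_w,X_{w'}]+[X_w,Z_{w'}]+[Z_w,Z_{w'}].
\]
Since $2k>k$, the last bracket does not contribute to leading terms. Comparing with
\eqref{delta}, we find by induction that for $w\in\mf^i$ the field $Z_w$ lies in
$\mX^{i+k}$ and has the leading term $\delta_{[A]_k}w$.

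Now let $r\in\mr^i$. At $\gamma$ we have $X'_{\kappa'r}=X'_r$ and $X_{\kappa r}=X_r$,
whence
\[
X_{\kappa'r-\kappa r}(\gamma)=Z_r(\gamma)-Z_{\kappa'r}(\gamma).
\]
The last vector lies in $\Delta^{i+k+1}$, because all components of $\kappa'r$ have
degree $>i$. The vector $Z_r(\gamma)$ lies in $\Delta^{i+k}$ and equals
$\vf(\partial[A]_k(r))$ modulo $\Delta^{i+k+1}$. By \eqref{symbol}, this is the
assertion.
\end{proof}

\subsection{The bundles $P^k$}
By Proposition \ref{variation}, $\kappa_k$ is a function on $J^k$, and it is affine on
the fibers of $J^k\to J^{k-1}$ with linear part $\partial$. For $k\ge1$ put
\[
P^k=\{j^k_\gamma s\in J^k:\ \kappa_1\in\cN_1,\ \dots,\ \kappa_k\in\cN_k\}.
\]
Suppose that $P^{k-1}$ is a submanifold of $J^{k-1}$, and restrict $J^k$ to it. The
smooth map $\kappa_k+\cN_k$ from this affine bundle to $\cA_k/\cN_k$ is affine on each
fiber, and surjective there by Lemma \ref{linear}. Hence its zero set $P^k$ is an
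affine subbundle. Its fibers are modeled on the spaces
$\{A\in\cP_k\otimes L_\vf:\partial A\in\cN_k\}$, which $\pi_k$ identifies with $\mg^k$,
again by Lemma \ref{linear}. This is the required tower. For $N\ge l$ the projection
$P^N\to P^l$ is a diffeomorphism, so it suffices to construct a coframe on $P^N$. We
take $N=l+\mu$.

\subsection{The coframe}
A tangent vector $\zeta$ to $J^N$ is the velocity at $t=0$ of a curve
$j^N_{\gamma(t)}s_t$, where $s_t$ is a smooth family of local sections. Denote
derivatives at $t=0$ by dots, and put $s=s_0$, $\gamma=\gamma(0)$ and
$\dot A=s^{-1}\circ\dot s$. Define $\omega^-(\zeta)\in\mm$ and
$\omega^k(\zeta)\in\mg^k$ by
\begin{equation}\label{coframe}
X_{\omega^-(\zeta)}(\gamma)=\dot\gamma,\qquad
\omega^k(\zeta)=\pi_k[\dot A]_k,\quad0\le k\le l.
\end{equation}
To see that these are well defined, put $s^\alpha_t=y^\alpha\circ s_t$. The components
of $\zeta$ with $|I|\le l$ are
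\begin{equation}\label{contact}
\dot y^\alpha_I=Y^I\dot s^\alpha(\gamma)+d(Y^Is^\alpha)(\dot\gamma).
\end{equation}
The last term depends only on $\dot\gamma\in\Delta^{-\mu}$ and on $j^N_\gamma s$. So
the numbers $Y^I\dot s^\alpha(\gamma)$ are the values at $\zeta$ of smooth $1$-forms
on $J^N$, the contact forms. They determine $\dot s^\alpha$ modulo $\cO^{l+1}$. We have
$\dot A=\sum\dot s^\alpha B_\alpha$, with $B_\alpha$ as in \eqref{hadamard} for $s'=s$.
Everything else in \eqref{coframe} involves at most $N$ derivatives of $s$ along
$\Delta$ at $\gamma$. Hence $\omega=\omega^-+\omega^0+\dots+\omega^l$ is a smooth
$\mathfrak u(\mm,\mg^0)$-valued $1$-form on $J^N$.

We claim that $\omega$ restricts to a coframe on $P^N$. The dimensions agree, so it is
enough to show that a vector $\zeta$ tangent to $P^N$ with $\omega(\zeta)=0$ is zero.
Let $\zeta_k$ be its image in $TJ^k$. Then $\zeta_{-1}=\dot\gamma=0$. Suppose that
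$\zeta_{k-1}=0$, where $0\le k\le l$. By \eqref{contact} we have
$\dot s^\alpha\in\cO^k$, and the vertical vector $\zeta_k$ is
$[\dot A]_k\in\cP_k\otimes L_\vf$. It is tangent to $P^k$, so
$\partial[\dot A]_k\in\cN_k$. Also $\pi_k[\dot A]_k=\omega^k(\zeta)=0$. Lemma
\ref{linear} gives $\zeta_k=0$. By induction $\zeta_l=0$, and therefore $\zeta=0$.

The only choices made were the splitting of $\mf$, the spaces $\cN_k$ and the
projections $\pi_k$. So a local equivalence, acting on jets of sections, preserves
$\kappa$, the bundles $P^k$ and the form $\omega$.

Conversely, let a local diffeomorphism $F\colon P^N\to\widetilde P^N$ preserve the
coframes. The kernel of $\omega^-$ is the vertical distribution over $\cS$, so $F$
locally covers a diffeomorphism $f$ of the bases. If $p\in P^N$ lies over $\vf$, then
every vector at $p$ with $\omega^-=v\in V$ projects to $\vf(v)$. Hence $F(p)$ lies over
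$f_*\circ\vf$. Thus $f$ is a local equivalence near $\vf$, and Theorem \ref{main} is
proved. \hfill$\Box$

\begin{remark}[the case when (C) fails]\label{general}
Let the grading of $V$ be arbitrary, and let $\gr L_\vf=\mg^0$ for all $\vf$. Then
Theorem \ref{main} holds with $\mathfrak u(\gr\mm,\mg^0)$ in place of
$\mathfrak u(\mm,\mg^0)$, where $\gr\mm=\mf/\gr\mr$. This covers every bundle admitted
by the literal definition in \cite{dz}.

Indeed, let $\tau_t$ act on $V_j$ as $t^j$. As $t\to0$, the ideal $\mr_t=\tau_t\mr$
tends in each degree to $\mr_0=\gr\mr$, and $L_t=\tau_tL_\vf\tau_t^{-1}$ tends to
$L_0=\mg^0$. In particular $\mg^0$ acts on $\gr\mm$ by derivations. Choose a complement
$\mathfrak c$ to $\mr_0$ in $\mf$ which is graded by both degree and level. It is a
complement to every $\mr_t$, so it identifies $\mf/\mr_t$ with $\mathfrak c$ and
$\mr_t$ with $\mf/\mathfrak c$. Choose $\cN_k$ and $\pi_k$ for the pair
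$(\gr\mm,\mg^0)$. The map \eqref{Phi} for the pair $(\mf/\mr_t,L_t)$ depends
continuously on $t\ge0$ and is bijective at $t=0$, hence for small $t$. For $t>0$ it is
conjugate by $\tau_t$ to the map at $t=1$. So Lemma \ref{linear} remains true. Section
\ref{normal} does not use levels and applies without change. \hfill$\Box$
\end{remark}

\end{document}
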